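\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalsize\centering}{\thesection.}{1em}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Col}{\mathrm{Col}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\HL}{\mathsf{HL}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rest}{\restriction}

\begin{document}
\title{\normalsize\bfseries ON THE THEORIES OF COLLAPSE EXTENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
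\maketitle

\begin{abstract}
The Hamkins--L\"owe property asserts that the universe is elementarily equivalent to its $\Col(\omega,\kappa)$-extension for every infinite cardinal $\kappa$. Woodin obtained it from a Woodin cardinal with an inaccessible above, while the known lower bound on its strength was far below a strong cardinal. We prove that it is equiconsistent with one Woodin cardinal. In fact, if no inner model has a Woodin cardinal, then a single sentence separates the collapses of $\lambda^{+\omega}$ and $\lambda^{+\omega_1}$, where $\lambda=2^{\aleph_1}$. Under the same hypothesis, infinitely many theories occur cofinally often among the collapse extensions, and the modal logic of collapse forcing is contained in $\mathsf{S5}$.
\end{abstract}

\section{INTRODUCTION}

\begin{definition}
Let $\Col(\omega,\kappa)$ be the poset of finite sequences from $\kappa$, ordered by extension. The \textbf{Hamkins--L\"owe property}, $\HL$, is the following schema, with one instance for each sentence $\phi$ of set theory: if $\phi$ holds, then $\Col(\omega,\kappa)$ forces $\phi$ for every infinite cardinal $\kappa$.
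\end{definition}

The property comes from the modal logic of forcing \cite{HL,HLL}, through the next definition.

\begin{definition}
Read $\Box\phi$ as ``every $\Col(\omega,\kappa)$ forces $\phi$'', and $\Diamond$ as $\neg\Box\neg$. A modal formula is \textbf{valid for collapse forcing} if it becomes true whenever sentences of set theory are substituted for its variables. A sentence $\phi$ is a \textbf{switch} if $\Box\Diamond\phi$ and $\Box\Diamond\neg\phi$ both hold.
\end{definition}

For the class of all forcings, every model has an abundance of switches, and so its valid principles lie within $\mathsf{S5}$ \cite{HL}. A model of $\HL$ has no switch for collapse forcing, and it validates $p\leftrightarrow\Box p$. Hamkins and L\"owe asked whether there is such a model; see \cite[Question 10]{Ham} and \cite{GM}.

Woodin showed that there is one if there is a Woodin cardinal with an inaccessible above it. His proof appears in the paper of Golshani and Mitchell \cite{GM}, which takes up the problem of the exact strength of $\HL$ and determines the strength of two weakenings. The restriction of $\HL$ to successor cardinals below an inaccessible is equiconsistent with $o(\kappa)=\kappa^+$. A second weakening, which by a theorem of Welch follows from $\HL$ when the core model exists, is equiconsistent with a measure $U$ on a cardinal $\kappa$ that has $\kappa^+$ many $U$-extenders. This last hypothesis, which is far below a strong cardinal, was the best lower bound for $\HL$.

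We close the gap.

\begin{theorem}\label{main}
The theories $\ZFC+\HL$ and $\ZFC+{}$``there is a Woodin cardinal'' are equiconsistent.
\end{theorem}

One direction is Woodin's argument, adjusted so that it does not need the inaccessible.

\begin{theorem}\label{upper}
If $\ZFC+{}$``there is a Woodin cardinal'' is consistent, then so is $\ZFC+\HL$.
\end{theorem}

The main work is in the other direction. It turns out that two collapses and one sentence carry the full strength.

\begin{theorem}\label{two}
There is a sentence $\sigma$ for which $\ZFC$ proves the following. Suppose that no inner model has a Woodin cardinal,\footnote{Formally: there is no set of ordinals $A$ such that $L[A]$ has a Woodin cardinal.} and let $\lambda$ be an infinite cardinal with $\lambda^{\aleph_1}=\lambda$. Then $\Col(\omega,\lambda^{+\omega_1})$ forces $\sigma$, and $\Col(\omega,\lambda^{+\omega})$ forces $\neg\sigma$.
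\end{theorem}

Theorem \ref{main} follows from Theorems \ref{upper} and \ref{two}. The next theorem shows that even a weak failure of the $\mathsf{S5}$ bound requires a Woodin cardinal.

\begin{theorem}\label{dial}
There is a parameter-free definition of a natural number $d$ for which $\ZFC$ proves the following. Suppose that no inner model has a Woodin cardinal.
\begin{enumerate}
\item If $\lambda$ is infinite, $\lambda^{\aleph_1}=\lambda$ and $1\le m<\omega$, then there is a singular cardinal $\theta$ with $\lambda<\theta<\lambda^{+\omega_1}$ such that $\Col(\omega,\theta)$ forces $d=m$.
\item (A schema.) No modal formula outside $\mathsf{S5}$ is valid for collapse forcing.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{list}
Over $\ZFC$, each of the following is equiconsistent with a Woodin cardinal.
\begin{enumerate}
\item For $\lambda=2^{\aleph_1}$, the sentence $\sigma$ has the same truth value after collapsing $\lambda^{+\omega}$ as after collapsing $\lambda^{+\omega_1}$.
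\item Each sentence has the same truth value in $V^{\Col(\omega,\theta)}$ for all sufficiently large singular $\theta$.
\item There is no switch for collapse forcing.
\end{enumerate}
\end{corollary}
\begin{proof}
Each follows from $\HL$. By Theorem \ref{two}, each fails if no inner model has a Woodin cardinal, because there are arbitrarily large $\lambda$ with $\lambda^{\aleph_1}=\lambda$.
\end{proof}

We also obtain an outright implication.

\begin{theorem}\label{det}
$\HL$ implies lightface $\Delta^1_2$-determinacy.
\end{theorem}

Our starting point is an idea of Ikegami and Trang \cite[Theorems 1.4(2) and 1.16]{IT}. They take an inner model that forcing cannot change (the generic mantle, or the core model $K$) and that computes some successor cardinal correctly. They collapse, and describe what has happened by a statement about that inner model. A maximality principle then moves the statement to a model where it contradicts covering. Welch's theorem in \cite{GM} also applies weak covering for $K$ after a collapse.

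For $\HL$ the difficulty is to find a statement that can be moved. No parameters are allowed, and the collapse of a singular cardinal $\theta$ appears to erase everything about the cardinals below $\theta$. We show that it does not. The model $K$ supplies a scale of length $\theta^+$ that belongs to both of any two suitable grounds of the extension. This scale prevents one ground from collapsing, cofinally often below $\theta$, the gaps between certain cardinals of the other (Theorem \ref{separation}).

Functions from $K$ were used to control products of successor cardinals by Gitik, Schindler and Shelah \cite{GSS}, by fine-structural methods. We use no fine structure beyond the statement of the Jensen--Steel theorem \cite{JS}. In its place we use Shelah's exact upper bounds and the pressing-down argument behind Silver's theorem \cite{Silver}.

Section \ref{UB} proves Theorem \ref{upper}. Section \ref{grounds} contains the combinatorics, and Section \ref{LB} applies it to prove Theorems \ref{two}, \ref{dial} and \ref{det}. Section \ref{open} collects some questions.

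\section{UPPER-BOUND CONSISTENCY STRENGTH}\label{UB}

We need the following result; see \cite{Neeman} and \cite{KW}.

\begin{theorem}[Woodin]\label{woodin}
If $\delta$ is a Woodin cardinal, then $\Col(\omega,\delta)$ forces lightface $\Delta^1_2$-determinacy.
\end{theorem}

As in Woodin's proof in \cite{GM}, we stabilize the theory of a level of $L[x]$ on a Turing cone. Passing to the least level that satisfies a finite theory is a device familiar from \cite{KS}.

\begin{proof}[Proof of Theorem \ref{upper}]
Fix a finite set $\Phi$ of sentences and a finite fragment $T$ of $\ZFC$. By Theorem \ref{woodin} and compactness, it suffices to prove from $\ZFC+\Delta^1_2$-determinacy that $T$ has a model in which $\HL$ holds for the sentences in $\Phi$.

Enlarge $T$ so that its transitive models are admissible and satisfy the product lemma and the forcing theorem for $\Phi$. We also arrange that in such models $\Col(\omega,\kappa)\times\Col(\omega,\kappa')$ is forcing equivalent to $\Col(\omega,\max(\kappa,\kappa'))$.

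For a real $x$, call a countable ordinal $\alpha$ \emph{$x$-good} if $T$ holds in $L_\alpha[x]$ and in every $\Col(\omega,\kappa)$-generic extension of $L_\alpha[x]$ with $\omega\le\kappa<\alpha$. This is guaranteed once $L_\alpha[x]$ satisfies a large enough finite fragment of $\ZFC$. So $x$-good ordinals exist, by reflection and condensation. Let $\alpha(x)$ be the least one, and let $P(x)=L_{\alpha(x)}[x]$. This model depends only on the Turing degree of $x$.

Goodness is a $\Pi^1_1$ property of $x$ and a code for $\alpha$. Hence, for $\phi\in\Phi$, the set $\{x: P(x)\vDash\phi\}$ and its complement are both $\Sigma^1_2$. By Martin's cone lemma, there is a real $z$ such that all models $P(x)$ with $x\ge_T z$ agree on $\Phi$. Choose $x\ge_T z$ with $\alpha(x)$ as small as possible.

Let $g:\omega\to\kappa$ be generic over $P(x)$, and let $y$ be a real coding $x$ and $\{(m,n):g(m)\le g(n)\}$. By admissibility, $P(x)[g]=L_{\alpha(x)}[y]$. A collapse extension of $P(x)[g]$ is a collapse extension of $P(x)$, so $\alpha(x)$ is $y$-good. Thus $\alpha(y)\le\alpha(x)$. Since $y\ge_T z$, the choice of $x$ gives $\alpha(y)=\alpha(x)$. Therefore $P(x)[g]=P(y)$, which agrees with $P(x)$ on $\Phi$. As $\kappa$ and $g$ were arbitrary, $P(x)$ is the required model.
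\end{proof}

\section{RELATIONSHIP BETWEEN TWO GROUNDS OF A COLLAPSE}\label{grounds}

Throughout this section, $M$ is an inner model of $\ZFC+\GCH$. We write $\nu^{+M}$ for the successor of $\nu$ in $M$.

\begin{definition}
Let $W\supseteq M$ be a model of $\ZFC$ with the same ordinals. We say that $M$ has \textbf{weak covering} in $W$ if $\cf^W(\nu^{+M})\ge|\nu|^W$ for every $M$-cardinal $\nu\ge\omega_2^W$.
\end{definition}

In that case $\nu^{+M}=\nu^{+W}$ whenever $\nu$ is a singular cardinal of $W$. Until the end of Lemma \ref{reflect}, we work in a model $W$ in which $M$ has weak covering.

Let $\theta$ be a singular cardinal, and let $D_\theta$ be the set of infinite $M$-cardinals below $\theta$. Put
\[
\F_\theta=\{F\in M: F\text{ is a function on }D_\theta\text{ and }F(\nu)<\nu^{+M}\text{ for all }\nu\in D_\theta\}.
\]
``Eventually'' will mean ``for all arguments above some $\gamma<\theta$''. The relations $<^*$, $\le^*$ and $=^*$ are the eventual versions of $<$, $\le$ and $=$.

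If $\langle G_i:i<\theta\rangle\in M$ is a sequence from $\F_\theta$, then $\nu\mapsto\sup_{i<\nu}(G_i(\nu)+1)$ belongs to $\F_\theta$ and eventually exceeds each $G_i$. Also, $\F_\theta$ has size $\theta^{+M}=\theta^+$ in $M$. So we may fix a sequence
\[
\langle F_\alpha:\alpha<\theta^+\rangle\in M
\]
which is $<^*$-increasing and $<^*$-cofinal in $\F_\theta$.

\begin{definition}
Let $a$ be a cofinal subset of $\theta$ consisting of singular cardinals. We call $a$ \textbf{full} in $\theta$ if there are no cofinal $z\subseteq a$ and $u\in\prod_{\nu\in z}\nu^+$ such that $F\rest z\le^*u$ for every $F\in\F_\theta$. We call $a$ \textbf{closed} if it contains its limit points below $\theta$.
\end{definition}

A cofinal subset of a full set is full. We shall use the following standard fact several times:
\begin{equation}\label{subset}
\begin{minipage}{0.85\textwidth}
If $g\subseteq\Col(\omega,\theta)$ is $W$-generic and $X\in W[g]$ is a subset of $W$ that is uncountable in $W[g]$, then $X$ has a subset in $W$ that is uncountable in $W[g]$.
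\end{minipage}
\end{equation}
Indeed, $X$ is the union of the sets $\{x:p\Vdash\check x\in\dot X\}$ for $p\in g$, and $g$ is countable in $W[g]$.

\begin{lemma}\label{sup}
A cofinal set $a\subseteq\theta$ of singular cardinals is full if and only if for every unbounded $Y\subseteq\theta^+$,
\begin{equation}\label{L}
\sup_{\alpha\in Y}F_\alpha(\nu)=\nu^{+M}\quad\text{for all sufficiently large }\nu\in a.
\end{equation}
If $a$ is full, then \eqref{L} holds also for every unbounded $Y\subseteq\theta^{+M}$ in a $\Col(\omega,\theta)$-extension of $W$.
\end{lemma}
\begin{proof}
Suppose \eqref{L} fails on a cofinal set $z\subseteq a$. Then $u(\nu)=\sup_{\alpha\in Y}F_\alpha(\nu)$ eventually bounds every member of $\F_\theta$ on $z$, so $a$ is not full.

Conversely, suppose $z$ and $u$ witness that $a$ is not full. For each $\alpha$, choose $\gamma<\theta$ such that $F_\alpha\le u$ on $z\setminus\gamma$. The same $\gamma$ is chosen on an unbounded set $Y$, and this $Y$ violates \eqref{L}.

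The last assertion follows from \eqref{subset}, since $\theta^{+M}$ is the $\omega_1$ of the extension.
\end{proof}

We recall a theorem of Shelah; see \cite[Chapter 24]{Jech}. If $I$ is an ideal on a set $C$ and $\rho>2^{|C|}$ is regular, then every $<_I$-increasing $\rho$-sequence of ordinal-valued functions on $C$ has an \emph{exact upper bound}. This is an upper bound $h$ such that every $u<_Ih$ is $<_I$ some member of the sequence.

\begin{lemma}\label{eub}
Let $C\subseteq\theta$ be a cofinal set of singular cardinals with $2^{|C|}\le\theta$. Then $\langle F_\alpha\rest C:\alpha<\theta^+\rangle$ has an exact upper bound $h$ modulo bounded sets, with $0<h(\nu)\le\nu^+$ for all $\nu\in C$. The set $c=\{\nu\in C:h(\nu)=\nu^+\}$ is full if it is cofinal in $\theta$.
\end{lemma}
\begin{proof}
Let $h$ be an exact upper bound. Then $0<^*h$. Also $h(\nu)\le\nu^+$ eventually. Otherwise the function equal to $\nu^+$ where $h(\nu)>\nu^+$, and to $0$ elsewhere, would be $<^*h$ but below no $F_\alpha$. So we may change $h$ on a bounded set to get $0<h(\nu)\le\nu^+$ everywhere.

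If $z\subseteq c$ is cofinal and $u\in\prod_{\nu\in z}\nu^+$, extend $u$ by zeros to $C$. Then $u<h$, so $u<^*F_\alpha$ for some $\alpha$. Hence $u$ does not eventually bound $F_\alpha$ on $z$.
\end{proof}

\begin{lemma}\label{silver}
Suppose $\lambda$ is infinite, $\lambda^{\aleph_1}=\lambda$ and $\theta=\lambda^{+\omega_1}$. Then $\theta$ has a closed full subset of order type $\omega_1$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{eub} to $C=\{\lambda^{+i}:0<i<\omega_1,\ i\text{ a limit}\}$, and write $h_i=h(\lambda^{+i})$. It suffices to show that the set $S$ of those $i$ with $h_i<\lambda^{+i+1}$ is nonstationary.

Suppose $S$ is stationary. For $i\in S$ we have $\cf(h_i)<\lambda^{+i}$, since $\lambda^{+i}$ is singular. By Fodor's lemma there is $j<\omega_1$ with $\cf(h_i)\le\lambda^{+j}$ on a stationary set. There are only countably many cardinals in $(\lambda,\lambda^{+j}]$. So on some stationary $S'\subseteq S$, either $\cf(h_i)\le\lambda$ throughout, or $\cf(h_i)$ has a constant value $\rho$ with $\lambda<\rho<\theta$.

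In either case $\prod_{i\in S'}h_i$ has a pointwise cofinal subset of size less than $\theta$. Its size is at most $\lambda^{\aleph_1}=\lambda$ in the first case, and it is $\rho$ in the second, because $\rho>\omega_1$ is regular. One member $u$ of this subset eventually bounds $\theta^+$ many of the $F_\alpha$ on $\{\lambda^{+i}:i\in S'\}$, and hence bounds all of them. Extended by zeros, $u$ is below $h$. This contradicts exactness.
\end{proof}

\begin{lemma}\label{reflect}
Suppose $2^{\aleph_1}\le\theta$, and $a$ is full in $\theta$ with $|a|\le\aleph_1$. Then $a\cap\theta'$ is full in $\theta'$ for all sufficiently large limit points $\theta'<\theta$ of $a$.
\end{lemma}
\begin{proof}
Every such $\theta'$ is a singular cardinal. Suppose there is a cofinal set $S\subseteq\theta$ of counterexamples, with witnesses $z_{\theta'}$ and $u_{\theta'}$ for $\theta'\in S$. Thinning $S$, assume that $\sup(S\cap\theta')<\theta'$ for each $\theta'\in S$.

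For each $\alpha<\theta^+$ and $\theta'\in S$, we have $F_\alpha\rest\theta'\in\F_{\theta'}$. So we can choose $t_\alpha(\theta')\in z_{\theta'}$ above $\sup(S\cap\theta')$ with
\[
F_\alpha(t_\alpha(\theta'))\le u_{\theta'}(t_\alpha(\theta')).
\]
There are at most $2^{\aleph_1}\le\theta$ functions from $S$ to $a$. Hence $t_\alpha$ is a fixed function $t$ for all $\alpha$ in some unbounded set $Y$. The range of $t$ is cofinal in $\theta$, and \eqref{L} fails at each of its points. This contradicts Lemma \ref{sup}.
\end{proof}

The next theorem is the heart of the paper.

\begin{theorem}\label{separation}
Let $W$ and $U$ be models of $\ZFC$ in both of which $M$ has weak covering and $\theta$ is a singular cardinal. Suppose that a single model $N$ is a $\Col(\omega,\theta)$-generic extension of each of them. Assume that:
\begin{enumerate}
\item in $W$, the set $a$ is full in $\theta$;
\item in $U$, $\theta=\lambda^{+\eta}$, where $2^{\aleph_0}\le\lambda$ and $\eta$ is countable.
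\end{enumerate}
Then for all sufficiently large $U$-cardinals $\mu<\theta$, the set $a\cap[\mu,\mu^{+U})$ has at most two elements.
\end{theorem}
\begin{proof}
Write $\theta^+$ for $\theta^{+M}=\theta^{+W}=\theta^{+U}=\omega_1^N$. The sequence $\langle F_\alpha:\alpha<\theta^+\rangle\in M$ serves for both $W$ and $U$. By Lemma \ref{sup}, \eqref{L} holds for every unbounded $Y\subseteq\theta^+$ in $N$.

We begin with some definitions in $U$. Let $E$ be the set of successor cardinals in $(\lambda,\theta)$. This set is countable, and its members are at least $\omega_2$. For $\mu\in E$, let
\[
R_\mu=\{\nu\in D_\theta:\mu\le\nu\text{ and }\nu^{+M}<\mu^{+U}\}.
\]
By weak covering, $\cf^U(\nu^{+M})=\mu$ for $\nu\in R_\mu$. Fix increasing cofinal maps $e_\nu:\mu\to\nu^{+M}$. For $\xi<\nu^{+M}$, let $r_\nu(\xi)$ be the least $\zeta<\mu$ with $\xi\le e_\nu(\zeta)$. Then $r_\nu$ is nondecreasing, and
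\begin{equation}\label{adjoint}
r_\nu(\xi)\le\zeta\iff\xi\le e_\nu(\zeta).
\end{equation}

Suppose the conclusion fails. Then the set $I_0$ of $U$-cardinals $\mu\in(\lambda,\theta)$ such that $a\cap[\mu,\mu^{+U})$ has at least three elements is cofinal in $\theta$. For $\mu\in I_0$, let $\nu_\mu<\nu'_\mu<\nu''_\mu$ be the first three. They are cardinals of $W$, so
\[
\mu\le\nu_\mu<\nu_\mu^{+M}\le\nu'_\mu<(\nu'_\mu)^{+M}\le\nu''_\mu<\mu^{+U}.
\]
By weak covering, $\cf^U(\nu_\mu^{+M})=\mu$. So $\mu$ is regular in $U$, and hence $\mu\in E$. Also $\nu_\mu,\nu'_\mu\in R_\mu$.

These points need not form a sequence in $U$. We first catch cofinally many of them in small sets that do.

\begin{claim}\label{slalom}
There is $\langle b_\mu:\mu\in E\rangle\in U$, with $b_\mu\subseteq R_\mu$ and $|b_\mu|^U<\mu$, such that
\[
I=\{\mu\in I_0:\nu_\mu,\nu'_\mu\in b_\mu\}
\]
is cofinal in $\theta$.
\end{claim}
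\begin{proof}
Write $N=U[g]$, and let $\dot x\in U$ name the function $\mu\mapsto(\nu_\mu,\nu'_\mu)$ on $I_0$. Some nonempty $p_0\in g$ forces that the domain of $\dot x$ is a cofinal subset of $E$, and that $\dot x(\mu)\in R_\mu\times R_\mu$ for all $\mu$ in that domain.

Work in $U$. For each $p\le p_0$, choose $q_p\le p$, a cardinal $\mu_p\in E$ with $\mu_p>|\max\ran(p)|^+$, and a pair $y_p$ such that $q_p\Vdash\dot x(\mu_p)=\check y_p$. Let $b_\mu$ consist of the entries of all pairs $y_p$ with $\mu_p=\mu$.

If $\mu_p=\mu=\kappa^+$, then $\ran(p)\subseteq\kappa$. So $|b_\mu|\le\kappa<\mu$. For each $\gamma<\theta$, the set $\{q_p:\mu_p>\gamma\}$ is dense below $p_0$, and so it meets $g$. Hence $I$ is cofinal.
\end{proof}

For $\mu\in I$ and $\beta<\theta^+$, let
\[
s_\mu(\beta)=\sup\{r_\nu(F_\beta(\nu)):\nu\in b_\mu,\ \nu\le\nu_\mu\}.
\]
The set on the right belongs to $U$ and has size less than $\mu$ there, so $s_\mu(\beta)<\mu$. Note that, for fixed $\mu$, the value $s_\mu(\beta)$ depends only on $F_\beta\rest(\nu_\mu+1)$.

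\begin{claim}\label{dominate}
For every $\psi\in U\cap\prod_{\mu\in E}\mu$ there is $\beta<\theta^+$ such that $\psi(\mu)<s_\mu(\beta)$ for all sufficiently large $\mu\in I$.
\end{claim}
\begin{proof}
Work first in $U$. For $\beta<\theta^+$ and $\mu\in E$, let $m_\beta(\mu)$ be the least $\nu\in b_\mu$ with $r_\nu(F_\beta(\nu))>\psi(\mu)$. If there is none, let $m_\beta(\mu)=\theta$. If $\beta<\beta'$, then $F_\beta<^*F_{\beta'}$. Since $b_\mu\cap\mu=\emptyset$, it follows that $m_{\beta'}\le^*m_\beta$.

There is $\beta^*$ such that $m_\beta=^*m_{\beta^*}$ for all $\beta\ge\beta^*$. Otherwise we could choose an increasing sequence $\langle\beta_\xi:\xi<(2^{\aleph_0})^+\rangle$ with $m_{\beta_{\xi+1}}\ne^*m_{\beta_\xi}$ for all $\xi$. For $\xi<\zeta$, there would then be $\mu\in E$ with $m_{\beta_\zeta}(\mu)<m_{\beta_\xi}(\mu)$. Color $\{\xi,\zeta\}$ by such a $\mu$. As $E$ is countable, the Erd\H{o}s--Rado theorem gives an infinite homogeneous set, and thus an infinite descending sequence of ordinals.

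Now work in $N$, and suppose that $J=\{\mu\in I:m_{\beta^*}(\mu)>\nu_\mu\}$ is cofinal in $\theta$. Let $\beta\ge\beta^*$. For all sufficiently large $\mu\in J$ we have $\nu_\mu\in b_\mu$ and $\nu_\mu<m_\beta(\mu)$. So $r_{\nu_\mu}(F_\beta(\nu_\mu))\le\psi(\mu)$, and by \eqref{adjoint},
\[
F_\beta(\nu_\mu)\le e_{\nu_\mu}(\psi(\mu))<\nu_\mu^{+M}.
\]
Since $\theta$ is countable in $N$, one threshold for $\mu$ works for all $\beta$ in an unbounded set $Y$. Then \eqref{L} fails at $\nu_\mu$ for all $\mu\in J$ above that threshold, a contradiction.

Hence, for all sufficiently large $\mu\in I$, the ordinal $\nu=m_{\beta^*}(\mu)$ lies in $b_\mu$ and satisfies $\nu\le\nu_\mu$ and $r_\nu(F_{\beta^*}(\nu))>\psi(\mu)$. So $\beta^*$ is as required.
\end{proof}

For $\alpha<\theta^+$, put $\psi_\alpha(\mu)=\sup_{\nu\in b_\mu}r_\nu(F_\alpha(\nu))$. Then $\psi_\alpha\in U\cap\prod_{\mu\in E}\mu$. By Claim \ref{dominate}, we can choose in $N$ ordinals $\beta(\alpha)<\theta^+$ and $\gamma(\alpha)<\theta$ such that $\psi_\alpha(\mu)<s_\mu(\beta(\alpha))$ for all $\mu\in I\setminus\gamma(\alpha)$.

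Fix $\gamma$ such that $\gamma(\alpha)=\gamma$ for uncountably many $\alpha$. By \eqref{subset}, there is a set
\[
P\subseteq\{(\alpha,\beta(\alpha)):\gamma(\alpha)=\gamma\}
\]
which belongs to $W$ and whose domain $Y$ is unbounded in $\theta^+$.

Fix $\mu\in I\setminus\gamma$, and write $\nu=\nu_\mu$ and $\nu'=\nu'_\mu$. Since $\nu'\in b_\mu$, we have $r_{\nu'}(F_\alpha(\nu'))\le\psi_\alpha(\mu)$. So by \eqref{adjoint},
\begin{equation}\label{bound}
F_\alpha(\nu')\le e_{\nu'}(s_\mu(\beta))<(\nu')^{+M}\qquad\text{for all }(\alpha,\beta)\in P.
\end{equation}

In $W$, partition $P$ according to the value of $F_\beta\rest(\nu+1)$. These restrictions belong to $M$, so by $\GCH$ in $M$ there are at most $\nu^{+M}\le\nu'$ pieces. On each piece $s_\mu(\beta)$ is constant. So by \eqref{bound}, the ordinals $F_\alpha(\nu')$ arising from any one piece are bounded below $(\nu')^{+M}$. Finally, $(\nu')^{+M}=(\nu')^{+W}$ is regular in $W$. Therefore
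\[
\sup_{\alpha\in Y}F_\alpha(\nu'_\mu)<(\nu'_\mu)^{+M}.
\]
This holds for every $\mu\in I\setminus\gamma$, contradicting \eqref{L}.
\end{proof}

We can now move closed full sets from one ground to the other, at the cost of one factor of $\omega$.

\begin{corollary}\label{transfer}
Assume the hypotheses of Theorem \ref{separation}. Suppose that $a$ is closed and has order type $\omega^{k+1}$, where $1\le k<\omega$. Then, in $U$, $\theta$ has a closed full subset of order type $\omega^k$.
\end{corollary}
\begin{proof}
Let $a'$ be the set of limit points of $a$ below $\theta$. Then $a'\subseteq a$, and $a'$ is closed and cofinal in $\theta$ with order type $\omega^k$. Every tail of $a'$ has these properties too.

Let $C$ be the set of limit cardinals of $U$ in $(\lambda,\theta)$. In $U$, this is a closed countable set of singular cardinals. If $\nu\in a'\setminus C$ is above $\lambda$, then $\nu\in(\mu,\mu^{+U}]$ for some $U$-cardinal $\mu$, and $a\cap[\mu,\mu^{+U})$ is infinite. So by Theorem \ref{separation}, a tail of $a'$ is contained in $C$. In particular, $C$ is cofinal in $\theta$.

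Apply Lemma \ref{eub} to $C$ in $U$, obtaining $h$ and $c$. There are an unbounded $Y\subseteq\theta^+$ and $\gamma<\theta$ such that $F_\alpha<h$ on $C\setminus\gamma$ for all $\alpha\in Y$. By \eqref{L}, applied to $a$ and $Y$ in $N$, we get $h(\nu)=\nu^{+M}$ for all sufficiently large $\nu\in a'$. Thus a tail of $a'$ is contained in $c$, and $c$ is full in $U$.

So $N$ satisfies that $c$ has a subset which is closed and cofinal in $\theta$ and has order type $\omega^k$. Since $C$ is closed, this statement depends only on the structure $(C,<,c)$. That structure is countable in $U$, and the statement is $\Sigma^1_1$ in a real coding it. By absoluteness, $U$ contains such a subset. It is full, being a cofinal subset of $c$.
\end{proof}

\section{LOWER-BOUND CONSISTENCY STRENGTH}\label{LB}

We use two published results. The first is part of \cite[Theorem 1.1]{JS}.

\begin{theorem}[Jensen--Steel]\label{JSthm}
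There is a formula $\psi_K(v)$ such that, if no inner model has a Woodin cardinal, then:
\begin{enumerate}
\item $K=\{v:\psi_K(v)\}$ is a proper class premouse satisfying $\ZFC$, and hence $\GCH$;
\item $\psi_K$ defines the same class $K$ in every set-generic extension of $V$;
\item $K$ has weak covering in $V$.
\end{enumerate}
\end{theorem}

The second is the definability of grounds, due to Laver \cite{Laver} and Woodin, in the uniform version of \cite{FHR}. One formula defines a family of classes $W_r$, indexed by sets $r$, which consists exactly of the inner models of $\ZFC$ over which the universe is set-generic. Quantification over grounds is therefore first order.

From now on, $K$ denotes the class defined by $\psi_K$, and fullness is defined with $M=K$.

\begin{definition}
A ground $W$ is \textbf{suitable}, with witness $\theta$, if:
\begin{enumerate}
\item $K\subseteq W$, and $K$ has weak covering in $W$;
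\item $\theta$ is a singular cardinal of $W$, and the universe is a $\Col(\omega,\theta)$-generic extension of $W$.
\end{enumerate}
For an ordinal $\xi$, let $\Sigma(\xi)$ say that there is a suitable ground $W$, with witness $\theta$, in which $\theta$ has a closed full subset of order type $\xi$.
\end{definition}

The formula $\Sigma(\xi)$ has no parameters other than $\xi$.

Suppose that no inner model has a Woodin cardinal. Let $\theta$ be singular, and let $g\subseteq\Col(\omega,\theta)$ be $V$-generic. By Theorem \ref{JSthm}, $V$ is a suitable ground of $V[g]$, with witness $\theta$. Let $W$ be any suitable ground of $V[g]$, with witness $\theta'$. Then $\theta$ and $\theta'$ are cardinals of $K$, and weak covering gives
\[
\theta^{+K}=\omega_1^{V[g]}=(\theta')^{+K}.
\]
Hence $\theta'=\theta$. Consequently, if $\theta=\lambda^{+\eta}$ in $V$, with $2^{\aleph_0}\le\lambda$ and $\eta$ countable, then Theorem \ref{separation} and Corollary \ref{transfer} apply with $U=V$, $N=V[g]$, and any suitable ground $W$.

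\begin{proof}[Proof of Theorem \ref{two}]
Let $\sigma$ say that $\Sigma(\xi)$ holds for some additively indecomposable ordinal $\xi>\omega$.

If $\theta=\lambda^{+\omega_1}$, then by Lemma \ref{silver} the ground $V$ witnesses $\Sigma(\omega_1^V)$ in $V[g]$. So $\sigma$ holds in $V[g]$.

Now let $\theta=\lambda^{+\omega}$. Suppose that $W$ is a suitable ground of $V[g]$, and that $a$ is full in $\theta$ in the sense of $W$. By Theorem \ref{separation}, for all large $n$ the set $a$ has at most two points in the interval $[\lambda^{+n},\lambda^{+n+1})$ of $V$. So a tail of $a$ has order type $\omega$, and the order type of $a$ cannot be an indecomposable ordinal above $\omega$. Thus $\sigma$ fails in $V[g]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dial}]
If there is a largest positive integer $j$ such that $\Sigma(\omega^j)$ holds, let $d=\lfloor j/2\rfloor$. Otherwise let $d=0$.

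For (1), put $k=2m$. Call a singular cardinal $\theta>\lambda$ \emph{$k$-large} if it has a closed full subset of order type $\omega^k$.

\begin{claim}\label{down}
Suppose $\theta>\lambda$ has a closed full subset $a$ whose order type is indecomposable, greater than $\omega^k$, and at most $\omega_1$. Then there is a $k$-large cardinal below $\theta$.
\end{claim}
\begin{proof}
For $\xi$ below the order type of $a$, let $\theta'$ be the element of $a$ in position $\xi+\omega^k$. The elements of $a$ in positions from $[\xi,\xi+\omega^k)$ form a closed cofinal subset of $\theta'$ of order type $\omega^k$. If $\xi$ is large enough, then $\theta'>\lambda$, and this set is full in $\theta'$ by Lemma \ref{reflect}.
\end{proof}

By Lemma \ref{silver} and Claim \ref{down}, there is a $k$-large cardinal below $\lambda^{+\omega_1}$. Let $\theta$ be the least one. Then $\theta=\lambda^{+\eta}$ for a countable $\eta$. By minimality and Claim \ref{down}, $\theta$ has no closed full subset of order type $\omega^j$ for any finite $j>k$.

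Let $g\subseteq\Col(\omega,\theta)$ be $V$-generic. In $V[g]$, the ground $V$ witnesses $\Sigma(\omega^k)$. If $\Sigma(\omega^j)$ held for some finite $j\ge k+2$, then Corollary \ref{transfer} would give in $V$ a closed full subset of $\theta$ of order type $\omega^{j-1}$. We have just ruled this out. So the largest $j$ with $\Sigma(\omega^j)$ is $2m$ or $2m+1$, and $d=m$ in $V[g]$.

For (2), we use the labeling argument of \cite{HLL}. A modal formula $\chi$ outside $\mathsf{S5}$ fails at some world of a Kripke model on $\{0,\dots,n-1\}$ in which every world accesses every world. Renumber the worlds so that $\chi$ fails at the residue of $d^V$ modulo $n$. For each variable $p$, substitute the sentence ``$d$ is congruent modulo $n$ to a world at which $p$ is true''.

For $\kappa\le\theta$, the poset $\Col(\omega,\kappa)\times\Col(\omega,\theta)$ is equivalent to $\Col(\omega,\theta)$. So by (1), every residue of $d$ can be forced by a collapse, both over $V$ and over every collapse extension of $V$. By induction on modal formulas, any of these models satisfies the substitution instance of a formula exactly when that formula is true at the model's residue. In particular, the instance of $\chi$ fails in $V$.
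\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
Assume $\HL$. By Theorem \ref{two}, some inner model $Q$ has a Woodin cardinal $\delta$. Let $g\subseteq\Col(\omega,\delta)$ be $V$-generic. By Theorem \ref{woodin}, $Q[g]$ satisfies $\Delta^1_2$-determinacy.

Suppose that a parameter-free $\Sigma^1_2$ formula and a parameter-free $\Pi^1_2$ formula define the same set of reals in $V[g]$. By Shoenfield absoluteness, they also define the same set in $Q[g]$. So one of the players has a winning strategy for that set in $Q[g]$. For either player, the assertion that a given strategy wins can be written in $\Pi^1_2$ form, using the appropriate one of the two definitions. Hence the strategy still wins in $V[g]$.

Thus $V[g]$ satisfies $\Delta^1_2$-determinacy. This is a single sentence, so by $\HL$ it holds in $V$.
\end{proof}

\begin{remark}
The proofs of Theorems \ref{two} and \ref{dial} use only that $K$ is a definable inner model of $\ZFC+\GCH$ which is invariant under set forcing and has weak covering. So $\HL$ rules out every inner model with these properties.
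\end{remark}

\section{OPEN PROBLEMS AND QUESTIONS}\label{open}

Theorem \ref{upper} uses compactness, whereas Woodin's stronger hypothesis gives a well-founded model. By Theorem \ref{two}, a transitive model of $\ZFC+\HL$ yields a transitive model of $\ZFC$ with a Woodin cardinal.

\begin{question}
Does a transitive model of $\ZFC$ with a Woodin cardinal yield a transitive model of $\ZFC+\HL$?
\end{question}

In Theorem \ref{dial}, the cardinals $\theta$ are found by reflection from $\lambda^{+\omega_1}$, and we have no better bound on them.

\begin{question}
Suppose that no inner model has a Woodin cardinal and $\lambda^{\aleph_1}=\lambda$. Must the collapses of the cardinals $\lambda^{+\omega^k}$, for $1\le k<\omega$, have pairwise distinct theories?
\end{question}

Our argument depends on \eqref{subset}, and hence on the collapse of $\theta$ having size $\theta$.

\begin{question}
What is the consistency strength of the schema asserting that $V$ is elementarily equivalent to its $\Col(\omega_1,\kappa)$-extension for every $\kappa\ge\omega_1$?
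\end{question}

\end{document}
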